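\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Gradient blow-up in infinite time]{Exact rates of gradient blow-up in infinite time for the viscous Hamilton-Jacobi equation in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider global classical solutions of the Dirichlet problem for $u_t-\Delta u=|\nabla u|^p+h(x)$, $p>2$, in an arbitrary smooth bounded domain. When the steady state is singular on a part $\Sigma$ of the boundary, the gradient of these solutions blows up in infinite time. We find the exact rate, with no assumption of symmetry or time monotonicity and no assumption on the shape of $\Sigma$.

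If $\Sigma$ is not the whole boundary, then $e^{-\mu t/(p-2)}\|\nabla u(t)\|_\infty$ has a limit in $(0,\infty]$ for every global solution, where $\mu>0$ is the principal eigenvalue of the singular linearized operator. We express the limit through the trace of the eigenfunction on $\Sigma$. It is finite if and only if the solution is not on the threshold of finite time blow-up.

If $\Sigma$ is the whole boundary, then the gradient of every non-threshold solution grows linearly in time, with a slope that does not depend on the initial data.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge1$, be a smooth bounded domain, let $p>2$ and let $g,h\in C^\infty(\overline\Omega)$. This paper is concerned with the large time behavior of the problem
\be\label{VHJ}
\begin{cases}
u_t-\Delta u=|\nabla u|^p+h(x), & t>0,\ x\in\Omega,\\
u=g, & t>0,\ x\in\partial\Omega,\\
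u(0,x)=u_0(x), & x\in\Omega,
\end{cases}
\ee
with initial data in
$$\cX=\{u_0\in C^1(\overline\Omega);\ u_0=g\hbox{ on }\partial\Omega\}.$$
There is a unique classical solution on a maximal interval $[0,T(u_0))$, and it depends continuously on $u_0$ in the $C^1$ norm. If $T(u_0)<\infty$, then $\|\nabla u(t)\|_\infty\to\infty$ as $t\to T(u_0)$ (see \cite{QS}). This gradient blow-up (GBU) in finite time has been studied in detail. We refer to \cite{GH,PS,AS,MS} for its rates, to \cite{FPS} for its profile and to \cite{BDL} for the continuation of the solution.

The gradient may also blow up in \emph{infinite} time. This is tied to the singularities of the stationary problem. By a \emph{steady state} we mean a function $v\in C^2(\Omega)\cap C(\overline\Omega)$ such that
\be\label{stat}
-\Delta v=|\nabla v|^p+h\ \hbox{ in }\Omega,\qquad v=g\ \hbox{ on }\partial\Omega.
\ee
There is at most one, by the strong maximum principle. Its \emph{singular set} is the compact set
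$$\Sigma=\{z\in\partial\Omega;\ \nabla v\hbox{ is unbounded in every neighborhood of }z\},$$
and $v$ is called singular if $\Sigma\ne\emptyset$. Singular steady states occur in every domain, at the critical size of the forcing (see Remark~\ref{remextr}). Two works form the background of our study.

\begin{itemize}
\item[(a)] For zero boundary data, Souplet and Zhang \cite{SZ} proved that if a global classical solution exists, then a steady state exists and attracts all global solutions in the uniform norm. They proved the converse in the radial case, and they found forcing terms for which GBU occurs in infinite time. (For the uniform convergence of viscosity solutions, see \cite{T}.)
\item[(b)] Souplet and V\'azquez \cite{SV} considered $\Omega=(0,1)$ and $h=0$, with the critical boundary data. By matching an inner and an outer region, they showed that the gradient grows at an exponential rate, given by the first eigenvalue of a singular linear problem.
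\end{itemize}

\noindent Related rates are known for the nonlinearity $e^{|\nabla u|}$ in an annulus \cite{ZZ}, and for reaction-diffusion equations in a ball \cite{DGLV}. These analyses rely on symmetry and on precise knowledge of the steady state. For problem \eqref{VHJ} in a general domain they leave two questions:

\begin{itemize}
\item[(i)] Does a singular steady state always attract some global classical solutions?
\item[(ii)] How fast does the gradient of a global solution grow?
\end{itemize}

\noindent The first question has a positive answer. Our main purpose is to answer the second one, for which we know of no published result without symmetry. Here $v$ is not explicit, nothing is known about the geometry of $\Sigma$, and the linearized operator is not self-adjoint. Its drift is bounded near $\partial\Omega\setminus\Sigma$, but has the critical size $1/{\rm dist}(x,\partial\Omega)$ along the normals issued from $\Sigma$.

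We show that there are exactly two regimes. If $\Sigma\ne\partial\Omega$, the growth is exponential. If $\Sigma=\partial\Omega$, it is linear, whatever the value of $p$. The second regime seems to be new even for radial solutions in a ball. In both cases we obtain the leading constant.

\section{Main results}

We assume throughout that a steady state $v$ exists. We set
\be\label{defU}
\beta=\frac1{p-1},\qquad U(s)=\frac{\beta^\beta}{1-\beta}\,s^{1-\beta},
\ee
so that $U'(s)=(\beta/s)^\beta$ and $U''+U'^p=0$. We fix a function $\delta\in C^\infty(\overline\Omega)$, positive in $\Omega$, which equals ${\rm dist}(x,\partial\Omega)$ near the boundary, and we write
$$\nu=\nabla\delta,\qquad \Omega_\eta=\{0<\delta<\eta\},\qquad \Omega^\eta=\{\delta>\eta\},\qquad z_s=z+s\nu(z)\quad(z\in\partial\Omega).$$
The linearized operator at $v$ is
$$L=-\Delta-p|\nabla v|^{p-2}\nabla v\cdot\nabla .$$

\subsection{Global solutions}
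We first record the answer to question (i).

\begin{prop}\label{propglobal}
Every $u_0\in\cX$ with $u_0\le v$ satisfies $T(u_0)=\infty$. Every global solution converges uniformly to $v$ as $t\to\infty$. If $v$ is singular, every global solution satisfies $\|\nabla u(t)\|_\infty\to\infty$.
\end{prop}

Such data exist, for instance $g-C\delta$ with $C$ large. To describe the rates we need the following notion.

\begin{defn}
A global solution with initial data $u_0$ is a threshold solution if $T(\tilde u_0)<\infty$ for every $\tilde u_0\in\cX$ such that $\tilde u_0\ge u_0$ and $\tilde u_0\ne u_0$.
\end{defn}

Threshold solutions are exceptional. If $T(u_0)=\infty$, then all other data below $u_0$ give global solutions (see Section~\ref{secglobal}), and these are non-threshold by definition. If $v$ is singular, all data $u_0\le v$ give non-threshold solutions, since a small bump can be added to $u_0$ without crossing $v$.

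\subsection{Exponential growth}
Fix $x_*\in\Omega$. For small $r>0$, let $(\mu_r,\vfi_r)$ be the principal Dirichlet eigenpair of $L$ in $\Omega^r$, with $\vfi_r(x_*)=1$.

\begin{thm}\label{thmexp}
Assume $\emptyset\ne\Sigma\ne\partial\Omega$.
\begin{itemize}
\item[(i)] As $r\to0$, $\mu_r$ tends to a number $\mu>0$, and $\vfi_r$ tends locally uniformly to a bounded positive solution of $L\vfi=\mu\vfi$. The trace $\vfi(z):=\lim_{s\to0}\vfi(z_s)$ exists for all $z\in\Sigma$. It is continuous and positive on $\Sigma$.
\item[(ii)] For every global solution $u$ there is a number $\kappa\ge0$ such that $e^{\mu t}(v-u(t))\to\kappa\vfi$ locally uniformly in $\Omega$, and
\be\label{rateexp}
\lim_{t\to\infty}e^{-\mu t/(p-2)}\,\|\nabla u(t)\|_\infty=\Bigl[(p-2)\,\kappa\,\min_\Sigma\vfi\Bigr]^{-1/(p-2)}\in(0,\infty].
\ee
\item[(iii)] The following properties are equivalent: $\kappa>0$; $u$ is not a threshold solution; $u_t>0$ in $\Omega$ for all large $t$.
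\end{itemize}
\end{thm}

\subsection{Linear growth}
When the whole boundary is singular, the eigenvalue problem is replaced by an ergodic problem.

\begin{thm}\label{thmlin}
Assume $\Sigma=\partial\Omega$.
\begin{itemize}
\item[(i)] There is a unique number $\Gamma$ for which the equation $LF=-\Gamma$ has a solution $F\in C^2(\Omega)$ with $F-U'(\delta)$ bounded. Moreover $\Gamma>0$.
\item[(ii)] Every global, non-threshold solution satisfies
\be\label{ratelin}
\lim_{t\to\infty}\frac{\|\nabla u(t)\|_\infty}{t}=\frac{\Gamma}{p-1}.
\ee
Every threshold solution satisfies $\liminf_{t\to\infty}t^{-1}\|\nabla u(t)\|_\infty\ge\Gamma/(p-1)$.
\end{itemize}
\end{thm}

\begin{rem}
(a) In the setting of \cite{SV} we have $v=U$ on $(0,1)$ and $\Sigma=\{0\}$. Then $\sqrt\mu$ is the first positive zero of the Bessel function $J_{\beta/2}$, and $\vfi$ is a multiple of $x^{-\beta/2}J_{\beta/2}(\sqrt\mu\,x)$.

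(b) Let $\Omega=B_R$ and $g=0$, and let $h$ be the critical constant of Remark~\ref{remextr}. Then $v$ is radial, so $\Sigma=\partial\Omega$. The function $F=((1-\beta)v-x\cdot\nabla v)/R$ solves $LF=-(1+\beta)h/R$, and $F-U'(\delta)$ is bounded by Lemma~\ref{lemSigma}. Hence every global non-threshold solution, radial or not, satisfies
$$\|\nabla u(t)\|_\infty\sim\frac{p\,h}{(p-1)^2R}\;t .$$
This applies in particular to $u_0=0$.

(c) For threshold solutions the theorems give lower bounds only. We do not determine their exact rates.
\end{rem}

\begin{rem}
Let us describe the method and its sources. We first bound the tangential derivatives and reduce the equation to an ODE along the normals. This scheme is due to Lasry and Lions \cite{LL}, and to Attouchi and Souplet \cite{AS} in the parabolic case, under restrictions on the domain or on $p$. Boundary asymptotics in general domains were obtained by other methods in \cite{FPS,N}. From Porretta and Souplet \cite[Section 5]{PS} we use two one-dimensional devices. One is to read the profile from this ODE, treating $u_t$ as a bounded source. The other is the barrier $U(x+a(t))-U(a(t))$, on which the barriers of Section~\ref{seclin} are modeled.

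The main new tool is the family of supersolutions $\delta^\gamma(u_\nu+M)$, $0<\gamma<\beta$, of the linearized equation (Lemma~\ref{lemY}). They are valid near the whole boundary, so we never need to locate the transition between its regular and singular parts. (In one dimension, the derivative of the solution already enters an auxiliary function of Guo and Hu \cite{GH}.) We apply them to $u_t$, in the way Lyapunov functions are used in the theory of quasi-stationary distributions \cite{CV}. The constant in \eqref{rateexp} then comes from matching, as in \cite{SV}. The matching is justified by an oscillation estimate near $\Sigma$.
\end{rem}

Section~\ref{secprelim} contains the estimates near the boundary, and Proposition~\ref{propglobal} is proved in Section~\ref{secglobal}. The linearized operator is studied in Section~\ref{seclinop}. Theorems~\ref{thmexp} and \ref{thmlin} are proved in Sections~\ref{secexp} and \ref{seclin}.

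\section{Preliminary estimates near the boundary}\label{secprelim}

In this section $u$ is a solution of \eqref{VHJ}, $T=T(u_0)\le\infty$, and $t_0\in(0,T)$ is fixed. All estimates hold for $t\in[t_0,T)$. The positive constants $C,c,K$ may depend on the data and on $t_0$, but not on $t$. The width $\eta>0$ is small and may be reduced finitely many times. Lemmas~\ref{lembasic}--\ref{lemODE} and \ref{lemY} also hold with $v$ in place of $u$. The proofs are the same, with the elliptic maximum principle and no initial time.

We write $H(\xi)=|\xi|^p$, $u_\nu=\nu\cdot\nabla u$ and
$$\cP f=f_t-\Delta f-H(\nabla f)-h,\qquad b_u=H'(\nabla u),\qquad L_u=-\Delta-b_u\cdot\nabla,$$
so that $L=L_v$. The comparison principle for $\cP$ holds for functions that are $C^{1,2}$ inside a cylinder and merely continuous on its closure. Indeed, if $\cP f_1\le \cP f_2$, then $f_1-f_2-\eps t$ has no interior maximum. The same remark applies to the linear operators below.

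Since $H$ is convex, the operator $\cP$ is concave, and
\be\label{convex}
(\partial_t+L_u)(f-u)\ge\cP f\quad\hbox{for all }f\in C^{1,2}.
\ee
The difference $w=v-u$ vanishes on $\partial\Omega$ and solves
\be\label{eqw}
w_t-\Delta w-B\cdot\nabla w=0,\qquad B=\int_0^1H'(\nabla u+\sigma\nabla w)\,d\sigma .
\ee
In particular $\|w(t)\|_\infty$ is nonincreasing. We shall also use the function $\psi=g+U(\delta)/2$. Near the boundary, $\cP\psi=(\frac12-2^{-p})U'(\delta)^p+O(1/\delta)$. Hence
\be\label{psi}
\cP\psi\ge c\,\delta^{-1-\beta}\quad\hbox{in }\Omega_\eta .
\ee
Finally, suppose that $f_t-\Delta f-b\cdot\nabla f=f_0$ with $|b|\le C/\delta$. The rescaled interior $L^q$ estimates then give
\be\label{interior}
\delta(x)|\nabla f(t,x)|\le C\sup_Q\,(|f|+\delta^2|f_0|),\qquad Q=(t-c\delta^2(x),t]\times B_{c\delta(x)}(x).
\ee

The first lemma is essentially known (see \cite{SZ}). We include a proof because uniformity in time is essential here.

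\begin{lem}\label{lembasic}
In $\Omega$ we have
$$|u_t|\le C,\qquad|\nabla u|\le C\delta^{-\beta},\qquad|D^2u|\le C\delta^{-1-\beta},\qquad-C\delta\le u-g\le C\delta^{1-\beta}.$$
In particular $|b_u|+|B|\le C/\delta$.
\end{lem}

\begin{proof}
The function $u_t$ solves $(\partial_t+L_u)u_t=0$ and vanishes on $\partial\Omega$, so it is bounded. Put $q=|\nabla u|^2$. Since $n|D^2u|^2\ge(\Delta u)^2\ge q^p/2-C$, we have
$$(\partial_t+L_u)q=-2|D^2u|^2+2\nabla h\cdot\nabla u\le-cq^p+C.$$
For small $r>0$ and $t_1<T$, let $A$ be the maximum of $(\delta-r)^{2\beta}q$ on $[t_0,t_1]\times\overline{\Omega^r}$. Suppose that $A>0$ is attained at a time $t>t_0$. At that point $|b_u|=pA^{(p-1)/2}/(\delta-r)$ and $(\partial_t+L_u)q\ge AL_u(\delta-r)^{-2\beta}$. As $2\beta p=2\beta+2$, this gives $A^p\le C(1+A+A^{(p+1)/2})$. Thus $A$ is bounded independently of $r$ and $t_1$, which proves the gradient bound.

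The bound on $D^2u$, together with the corresponding H\"older bound, follows from rescaled interior estimates. The upper bound on $u-g$ follows by integration. For the lower bound, use $u_t-\Delta u\ge h$ and compare $u$ with $g-C\phi$, where $-\Delta\phi=1$ in $\Omega$ and $\phi=0$ on $\partial\Omega$.
\end{proof}

For a smooth vector field $X$ on $\overline\Omega$, differentiation of the equation gives
\be\label{commut}
(\partial_t+L_u)(X\cdot\nabla u)=\cD_Xu=O(\delta^{-1-\beta}),
\ee
where
$$\cD_Xf=X\cdot\nabla h-\Delta X\cdot\nabla f-\sum_{i,j}\partial_iX_j\bigl(2\partial_{ij}f+(\partial_iH)(\nabla f)\,\partial_jf\bigr).$$

\begin{lem}\label{lemtan}
In $\Omega_\eta$ we have
\be\label{normalODE}
u_\nu\ge-C,\qquad|\nabla u-u_\nu\nu|\le C,\qquad\bigl|\partial_\nu u_\nu+|u_\nu|^p\bigr|\le C/\delta .
\ee
\end{lem}

\begin{proof}
Let $X_i$ be the tangential part of the $i$-th coordinate vector. Let $X$ be one of the fields $\nu$, $\pm X_i$, and let $S_s$, $s\ge0$, be its flow. Near the boundary, $\delta$ is nondecreasing along this flow. By Lemma~\ref{lembasic}, for small $s$ the function $u^s(t,x)=u(t,S_sx)$ satisfies
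$$\cP u^s\ge-Cs\,\delta^{-1-\beta}\ \hbox{ in }\Omega_\eta,\qquad u^s\ge g-Cs\ \hbox{ on }\partial\Omega .$$
We also have $u^s\ge u-Cs$ for $\delta=\eta$ and for $t=t_0$. By \eqref{psi} and the concavity of $\cP$, the function
$$(1-As)u^s+As\,\psi+A's$$
is a strict supersolution in $\Omega_\eta$ if $A$ is large. It lies above $u$ on the parabolic boundary if $A'$ is large. Hence $u\le u^s+Cs$. Letting $s\to0$, we obtain $X\cdot\nabla u\ge-C$, which proves the first two estimates.

Since $X_i\cdot\nabla u$ is bounded, \eqref{commut} and \eqref{interior} give $|\nabla(X_i\cdot\nabla u)|\le C/\delta$. Therefore
$$\Delta u-\partial_\nu u_\nu=\sum_iX_i\cdot\nabla(X_i\cdot\nabla u)+O(|\nabla u|)=O(1/\delta).$$
Moreover $0\le|\nabla u|^p-|u_\nu|^p\le C(1+|u_\nu|^{p-2})\le C/\delta$. The last estimate now follows from the equation and the bound on $u_t$.
\end{proof}

\begin{lem}\label{lemODE}
There are $K,\eta>0$ such that, for all $z\in\partial\Omega$, the function $y(s)=u_\nu(t,z_s)$ has the following properties on $(0,\eta)$.
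\begin{itemize}
\item[(i)] $-K\le y(s)\le U'(s)+K$.
\item[(ii)] For $\lambda>0$ and $s\ge s_0>0$,
$$|y(s)-U'(s-s_0+\lambda)|\le|y(s_0)-U'(\lambda)|+C\log(s/s_0).$$
\item[(iii)] If $y(s_0)\ge U'(4s_0)$, then $y(s)\ge U'(s+3s_0)-K$ for $s\ge s_0$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{normalODE}, we have $y\ge-C_1$ and $|y'+|y|^p|\le C_1/s$.

(i) For $r>0$, the function $\overline y(s)=U'(s-r)+K$ is infinite at $s=r$. It satisfies $\overline y'+\overline y^p\ge p\beta K/s>C_1/s$ if $K$ is large. Hence $y\le\overline y$ on $(r,\eta)$, and we let $r\to0$.

(ii) Put $\tilde y(s)=U'(s-s_0+\lambda)$. Where $y\ge0$, the difference $|y|^p-\tilde y^p$ has the sign of $y-\tilde y$. Where $y<0$, it is at most $C_1^p$. Hence $|y-\tilde y|'\le C/s$ almost everywhere.

(iii) Reduce $\eta$ so that $U'(4\eta)\ge2K$. For $s\ge s_0$, the function $\underline y(s)=U'(s+3s_0)-K$ satisfies
$$\underline y'+\underline y^p\le-\frac{2^{1-p}p\beta K}{s+3s_0}<-\frac{C_1}s$$
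if $K$ was chosen large enough. Hence $y\ge\underline y$.
\end{proof}

We measure the gap between a solution and the singular profile by
\be\label{defe}
e(t,z,s)=g(z)+U(s)-u(t,z_s),\qquad e_v(z,s)=g(z)+U(s)-v(z_s).
\ee
Thus $e(t,z,s)=e_v(z,s)+w(t,z_s)$. Both functions are uniformly Lipschitz in $z$, by Lemma~\ref{lemtan}. By Lemma~\ref{lemODE}(i),
\be\label{emono}
e+Ks\ \hbox{ and }\ e_v+Ks\ \hbox{ are nonnegative and nondecreasing in }s\in(0,\eta).
\ee

\begin{lem}\label{lemSigma}
If $z\in\Sigma$, then $|v_\nu(z_s)-U'(s)|\le K$ and $|e_v(z,s)|\le Ks$ on $(0,\eta)$. Conversely, if $e_v(z,s)\le Cs$ for small $s$, then $z\in\Sigma$.
\end{lem}

\begin{proof}
The converse is clear, since $v$ is then not Lipschitz near $z$. Let $z\in\Sigma$ and $\sigma=1/(2np)$. If $v_\nu\le\delta^{-\sigma}$ near $z$, then $v\in H^1$ and $\Delta v\in L^{3n/2}$ near $z$. Boundary regularity would then make $\nabla v$ bounded near $z$, which is excluded.

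So there are $z^j\to z$ and $s_j\to0$ such that $y_j(s)=v_\nu(z^j_s)$ satisfies $y_j(s_j)>s_j^{-\sigma}$. Define $\lambda_j$ by $U'(\lambda_j)=y_j(s_j)$, and put $s_j'=s_j+\lambda_j$. Then $s_j'\to0$ and $\log(1/s_j)=o(U'(\lambda_j))$. For large $j$, Lemma~\ref{lemODE}(ii) gives
$$y_j(s_j')\ge U'(2\lambda_j)-C\log(1/s_j)\ge U'(4s_j').$$
We apply Lemma~\ref{lemODE}(iii) from $s_j'$ and let $j\to\infty$. This gives $v_\nu(z_s)\ge U'(s)-K$. The upper bound is Lemma~\ref{lemODE}(i).
\end{proof}

The next lemma recovers the size of the gradient from the values of $e$. For the rest of the paper we set
\be\label{defm}
m(t)=\|\nabla u(t)\|_\infty,\qquad\lambda(t)=\beta\,m(t)^{1-p},\qquad\zeta(t)=\frac{m(t)^{2-p}}{p-2},
\ee
so that $U'(\lambda(t))=m(t)$ and $U(\lambda(t))=\zeta(t)$. We also set
$$\Theta(s,\lambda)=U(s)+U(\lambda)-U(s+\lambda).$$
This function is nondecreasing in each variable, and
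\be\label{Theta}
0\le\Theta(s,\lambda)\le U(\lambda),\qquad\Theta(R\lambda,\lambda)\ge(1-R^{-\beta})U(\lambda).
\ee

\begin{lem}\label{lemprofile}
For each $\theta\in(0,1)$ there are $R,m_0>0$ with the following property. If $m(t)\ge m_0$, then
\be\label{profA}
e(t,z,s)\ge(1-\theta)\zeta(t)-Ks\quad\hbox{for all }z\in\partial\Omega,\ s\in[R\lambda(t),\eta),
\ee
and there is a point $z(t)\in\partial\Omega$ such that
\be\label{profB}
e(t,z(t),s)\le(1+\theta)\zeta(t)+Ks\quad\hbox{for all }s\in(0,\eta).
\ee
\end{lem}

\begin{proof}
We omit the variable $t$ and put $s_0=m^{-2p}$. Since $|\Delta u|\le Cm^p$, elliptic estimates bound $\nabla u$ in $C^{1/2}(\overline\Omega)$ by $Cm^p$. Hence $y(s)=u_\nu(z_s)$ varies by at most $C$ on $[0,s_0]$. Define $\lambda_z\ge\lambda$ by $U'(\lambda_z)=\max(y(s_0),1)$. As $|U''|\le m^p$ on $[\lambda,\infty)$, Lemma~\ref{lemODE}(ii) gives
\be\label{ylog}
|y(s)-U'(s+\lambda_z)|\le C\log m,\qquad0\le s<\eta .
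\ee
Fix $R$ with $6R^{-\beta}\le\theta$. Since $\lambda\log m=o(\zeta)$ as $m\to\infty$, integration yields
\be\label{eR}
e(z,R\lambda)=\Theta(R\lambda,\lambda_z)+o(\zeta),\quad\hbox{uniformly in }z.
\ee
Now \eqref{profA} follows from $\lambda_z\ge\lambda$, \eqref{Theta} and \eqref{emono}.

For large $m$, the maximum of $|\nabla u|$ is attained in $\{\delta<\eta\}$, where $|\nabla u|\le u_\nu+C$. By \eqref{ylog}, there is thus a point $z$ with $U'(\lambda_z)\ge m-C\log m$, that is, $\lambda_z=(1+o(1))\lambda$. At this point $e(z,R\lambda)\le(1+o(1))\zeta$, by \eqref{eR}. With \eqref{emono}, this gives \eqref{profB} for $s\le R\lambda$. Moreover \eqref{ylog} gives $y(\lambda)\ge U'(4\lambda)$. For $s\ge R\lambda$, Lemma~\ref{lemODE}(iii) then yields
$$e(z,s)-e(z,R\lambda)\le\int_{R\lambda}^\infty\bigl(U'(\sigma)-U'(\sigma+3\lambda)\bigr)d\sigma+Ks\le3R^{-\beta}\zeta+Ks .$$
This completes the proof of \eqref{profB}.
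\end{proof}

\section{Global solutions. Proof of Proposition~\ref{propglobal}}\label{secglobal}

\begin{proof}[Proof of Proposition~\ref{propglobal}]
{\bf Step 1.} {\it Global existence.}
Let $u_0\le v$ and suppose that $T<\infty$. Then $u_0\ne v$, so $u<v$ in $(0,T)\times\Omega$. Since $u(t_0)\le g+C\delta$, we may choose $\eta$ such that $u(t_0)\le\psi$ in $\Omega_\eta$. The drift in \eqref{eqw} is bounded on $[t_0,T)\times\Omega^{\eta/2}$, so $w\ge c$ on $[t_0,T)\times\{\delta=\eta\}$.

For small $\theta>0$, the supersolution $(1-\theta)v+\theta\psi$ therefore lies above $u$ on the parabolic boundary of $(t_0,T)\times\Omega_\eta$, hence everywhere in this set. By \eqref{emono},
$$e(t,z,s)\ge\tfrac\theta2U(s)-Cs .$$
Since $\zeta(t)\to0$ as $t\to T$, \eqref{profB} now gives $U(s)\le Cs$ on $(0,\eta)$. This is false, so $T=\infty$.

The same argument shows that a solution lying below a global solution is global. Indeed, in that case $e\ge U(s)-Cs$ on bounded time intervals.

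{\bf Step 2.} {\it Convergence.}
Let $u$ be global and let $N=\lim_{t\to\infty}\|w(t)\|_\infty$. By Lemma~\ref{lembasic}, some sequence $w(\cdot+t_j)$, $t_j\to\infty$, converges locally uniformly in $\R\times\overline\Omega$. The limit solves an equation of the form \eqref{eqw}, vanishes on $\partial\Omega$, and has norm $N$ at every time. The strong maximum principle forces $N=0$.

Finally, if $m(t)$ stays bounded along a sequence $t_j\to\infty$, then $\nabla v$ is bounded and $\Sigma=\emptyset$.
\end{proof}

\begin{rem}\label{remextr}
Singular steady states exist in every domain. Let $g=0$ and $h=\sigma h_0$, with $h_0\ge0$ and $h_0\not\equiv0$. The set of $\sigma$ for which \eqref{stat} has a solution with bounded gradient contains $0$. It is open, by elliptic regularity and the implicit function theorem. It is also bounded above: testing \eqref{stat} with $\phi^{p'}$, where $0\le\phi\in C^\infty_c(\Omega)$ and $p'=p/(p-1)$, gives $\sigma\int h_0\phi^{p'}\le C\int|\nabla\phi|^{p'}$. Let $\sigma^*$ be the least positive number outside this set. The bounds of Lemma~\ref{lembasic} are uniform for $0\le\sigma<\sigma^*$. Passing to the limit, we obtain a steady state for $\sigma=\sigma^*$, and it must be singular.
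\end{rem}

\section{The linearized operator}\label{seclinop}

\subsection{Two supersolutions}
The first supersolution below is bounded. The second one is small near regular boundary points, while for $u=v$ it blows up along the normals issued from $\Sigma$.

\begin{lem}\label{lemY}
(i) The function $G_u=1+\psi-u$ satisfies
$$\tfrac12\le G_u\le2,\qquad(\partial_t+L_u)G_u\ge c\,\delta^{-1-\beta}\qquad\hbox{in }\Omega_\eta .$$

(ii) Let $0<\gamma<\beta$. There are $M,\eta>0$ such that the function $Y_{u,\gamma}=\delta^\gamma(u_\nu+M)$ is comparable to $\delta^\gamma(1+|\nabla u|)$ in $\Omega$ and satisfies
$$(\partial_t+L_u)Y_{u,\gamma}\ge c\,\delta^{-2}\,Y_{u,\gamma}\quad\hbox{in }\Omega_\eta .$$
\end{lem}

\begin{proof}
Assertion (i) follows from \eqref{convex}, \eqref{psi} and Lemma~\ref{lembasic}.

For (ii), put $V=u_\nu+M$. For large $M$, this function is comparable to $1+|\nabla u|$, by Lemma~\ref{lemtan}. In $\Omega_\eta$, \eqref{commut} gives $(\partial_t+L_u)(\delta^\gamma V)=\gamma\delta^{\gamma-2}I$, where
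$$I=(1-\gamma-\delta\,b_u\cdot\nu-\delta\Delta\delta)V-2\delta\,\partial_\nu u_\nu+\gamma^{-1}\delta^2\cD_\nu u .$$
Let $y=(u_\nu)_+$ and $q=\delta y^{p-1}$. By Lemmas~\ref{lemtan} and \ref{lemODE}(i),
$$q\le\beta+C\delta^\beta,\qquad q\le C\delta^\beta V,\qquad\delta\,b_u\cdot\nu\le pq+C\delta^\beta,\qquad-\delta\,\partial_\nu u_\nu\ge qy-C,$$
with $C$ independent of $M$. Since $y\ge V-M$ and $(p-2)\beta=1-\beta$, we obtain
$$I\ge\bigl(1-\gamma-(p-2)q-C\delta^\beta\bigr)V-2Mq-C\ge\bigl(\beta-\gamma-C(1+M)\delta^\beta\bigr)V-C .$$
Recall that $V\ge M-K$. Choosing $M$ large and then $\eta$ small, we get $I\ge(\beta-\gamma)V/2$.
\end{proof}

We now construct the eigenfunction by exhaustion, as in \cite{BNV}. The numbers $\mu_r>0$ decrease to some $\mu\ge0$ as $r\to0$. By the Harnack inequality, some sequence $\vfi_{r_j}$ converges in $C^2_{loc}(\Omega)$ to a positive solution $\vfi$ of $L\vfi=\mu\vfi$. We fix such a limit. Its uniqueness will be proved at the end of Section~\ref{secexp}.

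\begin{lem}\label{lemphi}
We have
\be\label{phibounds}
\vfi\le C,\qquad\vfi\le C\delta^{\beta/2}(1+|\nabla v|),\qquad|\nabla\vfi|\le C\vfi/\delta .
\ee
If $\Sigma\ne\partial\Omega$, then $\mu>0$.
\end{lem}

\begin{proof}
For $\eta$ small and independent of $r$, both $G_v$ and $Y_{v,\beta/2}$ are positive strict supersolutions of $L-\mu_r$ in $\Omega_\eta$. So the maximum principle holds for this operator in $\Omega_\eta\cap\Omega^r$. It gives $\vfi_r\le CG_v$ and $\vfi_r\le CY_{v,\beta/2}$ there, which proves the first two bounds. The third one follows from the rescaled Harnack inequality and \eqref{interior}.

Suppose that $\mu=0$. Since $\vfi/Y_{v,\beta/4}\to0$ at the boundary, we have $\vfi\le\max_{\delta=\eta}\vfi+\eps Y_{v,\beta/4}$ in $\Omega_\eta$ for all $\eps>0$. Thus $\vfi$ has an interior maximum and is constant. But \eqref{phibounds} shows that $\vfi$ tends to $0$ at every point of $\partial\Omega\setminus\Sigma$. Hence $\Sigma=\partial\Omega$.
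\end{proof}

\subsection{Oscillation near the singular set}
Near $\Sigma$ the drift pushes strongly away from the boundary, except in a thin layer where we have little information on it. The next lemma shows that such a layer has only a small effect. Its proof is a variant of the usual iteration of the weak Harnack inequality.

\begin{lem}\label{lemosc}
Given $C_1>0$, there are $r_0,\alpha,C>0$ with the following property. Let $z\in\partial\Omega$, $0<\rho<r\le r_0$ and $D=B_r(z)\cap\Omega^\rho$. Let $\cA=-\Delta-b\cdot\nabla$, where
$$|b|\le C_1/\delta,\qquad b\cdot\nu\ge(1+\beta/2)/\delta\qquad\hbox{in }D.$$
If $f\in C^2(\overline D)$ satisfies $|f|\le1$ and $|\cA f|\le1$, then
$$s|\nabla f(z_s)|\le C\bigl((s/r)^\alpha+(\rho/s)^{\beta/4}+r\bigr),\qquad C\rho\le s\le r/2 .$$
\end{lem}

\begin{proof}
For every real $\sigma$ we have
\be\label{powers}
\cA\delta^\sigma=\sigma\delta^{\sigma-2}(1-\sigma-\delta\,b\cdot\nu-\delta\Delta\delta).
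\ee
If $r_0$ is small, then $\cA\delta\le-1/\delta\le-1$ and $\cA\delta^{-\beta/4}\ge0$. So the function $E=4(\rho/\delta)^{\beta/4}+r-\delta$ is nonnegative and satisfies $\cA E\ge1$.

Let $r_k=4^{-k}r$ and $D_k=B_{r_k}(z)\cap\Omega^\rho$. Fix $\theta\in(0,1/8)$, depending only on $n$ and $C_1$, so small that the functions
$$Z_k=1+\frac{\delta}{\theta r_k}-\frac{8|x-z|^2}{r_k^2}$$
satisfy $\cA Z_k\le0$ in $D_k$. We construct nested intervals $[a_k^-,a_k^+]\subset[-1,1]$, of length $l_k=2(1-c_0)^k$, such that
\be\label{induct}
a_k^--E\le f\le a_k^++E\quad\hbox{in }D_k .
\ee
For $k=0$ take $[-1,1]$. Suppose that \eqref{induct} holds and that $\rho\le\theta r_k/2$. The functions $f_1=a_k^++E-f$ and $f_2=f+E-a_k^-$ are nonnegative supersolutions in $D_k$, and $f_1+f_2\ge l_k$. By the weak Harnack inequality \cite[Theorem 8.18]{GT} and a chain of balls, one of them satisfies
$$f_i\ge4c_0l_k\quad\hbox{in }B_{r_k/2}(z)\cap\{\delta\ge\theta r_k\},$$
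where $c_0\in(0,1/4)$ does not depend on $k$, $r$ or $\rho$. Also $f_i\ge2\ge l_k$ where $\delta=\rho$.

In $B_{r_k/2}(z)\cap\{\rho<\delta<\theta r_k\}$ we have $Z_k\le2$, and $Z_k\le0$ on the spherical part of the boundary. Hence $f_i\ge2c_0l_kZ_k$ in this set. Since $Z_k\ge1/2$ in $D_{k+1}$, we get $f_i\ge c_0l_k$ in $D_{k+1}$. This proves \eqref{induct} for $k+1$.

Now let $\rho/\theta\le s\le r/2$, and choose $k$ with $r_{k+1}<2s\le r_k$. The construction reaches this $k$. By \eqref{induct}, the oscillation of $f$ on $B_{s/2}(z_s)$ is at most $C((s/r)^\alpha+(\rho/s)^{\beta/4}+r)$. The interior gradient estimate concludes the proof.
\end{proof}

We apply this lemma to $w(t)$ at a fixed time, regarding $u_t$ as a source term.

\begin{lem}\label{lemnormal}
Let $u$ be a global solution and let $C_*>0$. There are $\alpha,c,C>0$ with the following property. Let $\eps=U(\ell)>0$, $t\ge t_0$ and $z\in\partial\Omega$ satisfy
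\be\label{hypnormal}
\|w(t)\|_\infty+\|u_t(t)\|_\infty\le C_*\eps,\qquad e_v(z,s)\le C_*(\eps+s)\quad\hbox{for }0<s<\eta .
\ee
Then
\be\label{wnormal}
s|\nabla w(t,z_s)|\le C\eps\bigl(s^\alpha+(\ell/s)^\alpha\bigr),\qquad C\ell\le s\le c .
\ee
\end{lem}

\begin{proof}
We claim that, for $A$ large,
\be\label{repulsive}
B\cdot\nu\ge(1+\beta/2)/\delta\quad\hbox{at every $x$ such that }\delta(x)\le c\hbox{ and }U(\delta(x))\ge A(\eps+|x-z|).
\ee
Write $x=z'_s$, so that $s\le|x-z|$ and $|z'-z|\le2|x-z|$. By \eqref{hypnormal}, \eqref{emono} and the Lipschitz bound in $z$,
$$|e(t,z',\sigma)|+|e_v(z',\sigma)|\le C(\eps+|x-z|)\le CU(s)/A,\qquad s\le\sigma\le2s .$$
Let $y(\sigma)$ be either $u_\nu(t,z'_\sigma)$ or $v_\nu(z'_\sigma)$, and let $\theta\in(0,1)$. The mean value theorem gives some $\sigma\in(s,(1+\theta)s)$ with $y(\sigma)\ge U'(\sigma)-CU'(s)/(A\theta)$. Also $y(s)\ge y(\sigma)-C$, because $y'\le C/s$ on $[s,2s]$. Thus
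$$y(s)\ge\bigl(1-\theta-C/(A\theta)-Cs^\beta\bigr)U'(s).$$
Since $pU'(s)^{p-1}=(1+\beta)/s$, the claim follows by taking $\theta$ small, then $A$ large and $c$ small.

By \eqref{eqw}, we have $-\Delta w-B\cdot\nabla w=u_t$. Given $s$, apply Lemma~\ref{lemosc} to $f=w(t)/(C_*\eps)$, with
$$r=s^{1-\beta/2},\qquad U(\rho)=A(\eps+r).$$
Then $s/r=s^{\beta/2}$ and $\rho/s\le C\ell/s+Cs^{\beta/(2-2\beta)}$. This gives \eqref{wnormal}.
\end{proof}

\begin{lem}\label{lemtrace}
The limit $\vfi(z)=\lim_{s\to0}\vfi(z_s)$ exists uniformly for $z\in\Sigma$. It is continuous and positive on $\Sigma$.
\end{lem}

\begin{proof}
Let $z\in\Sigma$. By Lemma~\ref{lemSigma}, the previous proof applies with $\eps=0$, with $b_v$ in place of $B$, and with $f=\vfi/C$. It gives $s|\nabla\vfi(z_s)|\le Cs^\alpha$. This proves the existence and the continuity of the trace.

For the positivity, let $\sigma=\beta/4$, $k=\sigma/(1-\beta/2)$ and $Q=|x-z|^k\delta^{-\sigma}$. Consider the region
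$$D=\{x\in\Omega_\eta;\ Q<1\}=\{x\in\Omega_\eta;\ |x-z|<\delta^{1-\beta/2}\}.$$
For small $\eta$, property \eqref{repulsive} with $\eps=0$ shows that $\delta\,b_v\cdot\nu\ge1+\beta/2$ in $D$. By \eqref{powers} and $|x-z|\ge\delta$, we have
$$LQ\ge Q\delta^{-2}\bigl(c-C\delta/|x-z|\bigr)\ge-C\delta^{k-\sigma-2}\quad\hbox{in }D.$$
The last inequality holds because the middle term is negative only where $|x-z|\le C\delta$. For $\sigma'=(k-\sigma)/2$, \eqref{powers} also gives $L\delta^{\sigma'}\le-c\delta^{\sigma'-2}$. After reducing $\eta$, the function
$$Z=1+\delta^{\sigma'}-2Q-\eps\delta^{-\sigma}$$
thus satisfies $LZ\le0$ in $D$, for every $\eps>0$. Moreover $Z\le2$, and $Z\le0$ both where $Q=1$ and near $z$. Since $L\vfi\ge0$, and $\vfi\ge c$ where $\delta=\eta$, we get $\vfi\ge cZ/2$ in $D$. We evaluate at $z_s$ and let $\eps\to0$, then $s\to0$. This gives $\vfi(z)\ge c/2$.
\end{proof}

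\section{Exponential growth. Proof of Theorem~\ref{thmexp}}\label{secexp}

In this section $\emptyset\ne\Sigma\ne\partial\Omega$, so that $\mu>0$.

\subsection{Behavior away from the boundary}
We work with $u_t$, which solves a linear equation exactly.

\begin{prop}\label{propouter}
Let $u$ be a global solution. Then
\be\label{decay}
\|w(t)\|_\infty+\|u_t(t)\|_\infty\le Ce^{-\mu t},\qquad t\ge t_0,
\ee
and there is a real number $\kappa(u)$ such that
\be\label{outer}
e^{\mu t}u_t\to\mu\kappa(u)\vfi,\qquad e^{\mu t}w\to\kappa(u)\vfi\qquad\hbox{locally uniformly in }\Omega .
\ee
Let $\tilde u$ be another global solution, or let $\tilde u=v$ with $\kappa(v)=0$. If $u<\tilde u$ in $\Omega$ for all large $t$, then $\kappa(u)>\kappa(\tilde u)$.
\end{prop}

\begin{proof}
Put $\gamma=\beta/4$, $Y=Y_{u,\gamma}$ and $\cM=\partial_t+L_u-\mu$. The function $f=e^{\mu t}u_t$ solves $\cM f=0$ and vanishes on $\partial\Omega$. At each fixed time, $|f|\le C\delta\le CY$.

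{\bf Step 1.} {\it A family of supersolutions.}
Let $r_0$ be small, and let $r\in C^1([\tau,\infty))$ satisfy
\be\label{condr}
0<r\le r_0,\qquad-r\le r'\le0,\qquad\|w(t-1)\|_\infty\le r(t)^2 .
\ee
Let $\omega$ be a smooth nondecreasing function, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set
$$\Phi(t,x)=\omega\bigl(\delta(x)/r(t)\bigr)\vfi(x).$$
By \eqref{eqw} and \eqref{interior}, we have $|\nabla w|\le Cr^2/\delta$. Hence, using \eqref{phibounds},
\be\label{phiY}
\vfi\le C\delta^\gamma Y,\qquad|b_u-b_v|\le Cr/\delta\qquad\hbox{where }\delta\ge r .
\ee
The terms of $\cM\Phi$ that contain a derivative of $\omega$ are supported in $\{r\le\delta\le2r\}$, and they are bounded by $C\delta^{-2}\vfi$. The only other term is $\omega\,(b_v-b_u)\cdot\nabla\vfi$. Therefore
$$|\cM\Phi|\le Cr^\gamma\delta^{-2}Y\quad\hbox{in }\Omega .$$
Next, Lemma~\ref{lemY}(ii) gives
$$\cM Y\ge(1+c\delta^{-2})Y-C\Phi\quad\hbox{in }\Omega .$$
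Indeed, the last term is needed only on a fixed compact set, and there $\Phi=\vfi\ge c$ if $r_0$ is small.

Consequently there is a constant $C_0$, independent of $r$ and $\tau$, such that $\cM(k\Phi+EY)\ge0$ whenever the functions $k(t)$ and $E(t)$ satisfy
\be\label{condkE}
k'\ge C_0E,\qquad E'\ge-E,\qquad E\ge C_0|k|r^\gamma .
\ee
The function $k$ may have either sign.

{\bf Step 2.} {\it A first decay estimate.}
Take $r$ constant, with $C_0^2r^\gamma\le\mu/2$. By Proposition~\ref{propglobal}, condition \eqref{condr} holds for large $\tau$. The functions $k=Ae^{\mu t/2}$ and $E=C_0r^\gamma k$ satisfy \eqref{condkE}. For large $A$, comparison gives $|f|\le k\Phi+EY$. Thus $e^{\mu t/2}|u_t|$ is bounded on compact subsets of $\Omega$.

By Lemma~\ref{lemY}(i), the function $e^{-\mu t/2}G_u$ is a supersolution of $\partial_t+L_u$ in a thin strip. So the bound extends to all of $\Omega$. Since $w(t)=\int_t^\infty u_t$, we obtain $\|w(t)\|_\infty\le Ce^{-\mu t/2}$.

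{\bf Step 3.} {\it A stability property.}
We may now take $r(t)=e^{-\sigma t}$, with $\sigma=\min(1,\mu/5)$. Put $C_1=C_0/(\sigma\gamma)$. Let $\tau$ be so large that \eqref{condr} holds and $4C_0C_1r(\tau)^\gamma\le1$. Given $k_0\in\R$ and $E_0\ge2C_0|k_0|r(\tau)^\gamma$, the functions
$$E(t)=E_0e^{-\sigma\gamma(t-\tau)},\qquad k(t)=k_0+C_0\int_\tau^tE$$
satisfy \eqref{condkE}. Let $\tilde f$ be continuous on $[\tau,\infty)\times\overline\Omega$, with $\cM\tilde f\le0$ in $\Omega$ and $\tilde f=0$ on $\partial\Omega$. By comparison,
\be\label{stab}
\tilde f(\tau)\le k_0\Phi(\tau)+E_0Y(\tau)\quad\Longrightarrow\quad\tilde f\le(k_0+C_1E_0)\Phi+E(t)Y\ \hbox{ for }t\ge\tau .
\ee
Taking $\tilde f=\pm f$ and $k_0=0$, we get
\be\label{fbound}
|f|\le C\Phi+Ce^{-\sigma\gamma t}Y .
\ee
Using $e^{-\mu t}G_u$ in a thin strip, as in Step 2, we deduce \eqref{decay}.

{\bf Step 4.} {\it Convergence.}
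Fix $\eta$ such that $(L-\mu)Y_{v,\gamma}\ge Y_{v,\gamma}$ in $\Omega_\eta$. Let
$$k_*=\limsup_{t\to\infty}\ \max_{\delta\ge\eta}\,f(t)/\vfi,$$
and let $t_j\to\infty$ be a sequence along which this upper limit is attained. Up to a subsequence, $f(\cdot+t_j)$ converges locally uniformly in $\R\times\Omega$ to a solution $f_\infty$ of $(\partial_t+L-\mu)f_\infty=0$. We have $|f_\infty|\le C\vfi$ by \eqref{fbound}, and $f_\infty\le k_*\vfi$ where $\delta\ge\eta$.

Since $\vfi\le C\delta^\gamma Y_{v,\gamma}$, comparison in the strip gives, for all $\eps>0$ and $t>t'$,
$$f_\infty(t)-k_*\vfi\le\bigl(\eps+Ce^{-(t-t')}\bigr)Y_{v,\gamma}\quad\hbox{in }\Omega_\eta .$$
Letting $t'\to-\infty$ and $\eps\to0$, we see that $f_\infty\le k_*\vfi$ in $\R\times\Omega$. Equality holds at some point of $\{0\}\times\Omega$. By the strong maximum principle, $f_\infty(0)=k_*\vfi$.

Near the boundary, \eqref{fbound} and \eqref{phiY} give $|f-k_*\Phi|\le C(\delta^\gamma+e^{-\sigma\gamma t})Y$. It follows that
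$$\sup_\Omega\frac{|f(t_j)-k_*\Phi(t_j)|}{Y(t_j)}\to0 .$$
So we may apply \eqref{stab} to $\pm f$, with $\tau=t_j$, $k_0=\pm k_*$, and values of $E_0$ that tend to $0$ as $j\to\infty$. Hence $f(t)\to k_*\vfi$ locally uniformly as $t\to\infty$. This proves \eqref{outer}, with $\kappa(u)=k_*/\mu$.

{\bf Step 5.} {\it Strict monotonicity.}
By \eqref{convex}, the function $\tilde f=e^{\mu t}(u-\tilde u)$ satisfies $\cM\tilde f\le0$. Fix a large $\tau$. Since $\Phi(\tau)$ has compact support, we have $\tilde f(\tau)\le-a\Phi(\tau)$ for some $a>0$. Apply \eqref{stab} with $k_0=-a$ and $E_0=2C_0a\,r(\tau)^\gamma$, so that $C_1E_0\le a/2$. Letting $t\to\infty$, we obtain $\kappa(\tilde u)-\kappa(u)\le-a/2$.
\end{proof}

\subsection{Matching with the boundary layer}

\begin{proof}[Proof of Theorem~\ref{thmexp}(ii)]
Let $\kappa=\kappa(u)$ and $\eps=e^{-\mu t}$, and define $\ell=\ell(t)$ by $U(\ell)=\eps$. Note that $\ell=o(\eps)$. Since $m(t)\to\infty$, Lemma~\ref{lemprofile} applies for large $t$.

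First use \eqref{profA} with $\theta=1/2$, $z\in\Sigma$ and $s=R\lambda(t)$. By Lemma~\ref{lemSigma} and \eqref{decay}, we get $\zeta/2\le C\eps+C\lambda$. As $\lambda=o(\zeta)$, it follows that
$$\zeta(t)\le C\eps,\qquad\lambda(t)\le C\ell .$$
Now fix $\theta\in(0,1)$. By \eqref{profB} and \eqref{decay}, we have $e_v(z(t),s)\le C\eps+Ks$ on $(0,\eta)$. So \eqref{hypnormal} holds for $z=z(t)$, as well as for every $z\in\Sigma$. Moreover, by Lemma~\ref{lemSigma}, all limit points of $z(t)$ as $t\to\infty$ belong to $\Sigma$.

Let $R'$ be large and $s$ small, both fixed. Integrating \eqref{wnormal} from $R'\ell$ to $s$ and using \eqref{outer}, we obtain
\be\label{match}
\bigl|\eps^{-1}w(t,z_{R'\ell})-\kappa\vfi(z_s)\bigr|\le C\bigl(s^\alpha+(R')^{-\alpha}\bigr)+o(1),\qquad z\in\Sigma\cup\{z(t)\},
\ee
as $t\to\infty$.

For $z\in\Sigma$, estimate \eqref{profA} at depth $R'\ell$ and Lemma~\ref{lemSigma} give
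$$(1-\theta)\zeta(t)\le w(t,z_{R'\ell})+2KR'\ell .$$
For $z=z(t)$, estimates \eqref{profB} and \eqref{emono} give
$$(1+\theta)\zeta(t)\ge w(t,z_{R'\ell})-2KR'\ell .$$
We divide by $\eps$, use \eqref{match}, and let $t\to\infty$. Then we let $R'\to\infty$ and $s\to0$, using Lemma~\ref{lemtrace}. Finally we let $\theta\to0$. The result is
$$\lim_{t\to\infty}e^{\mu t}\zeta(t)=\min_\Sigma\,(\kappa\vfi).$$
Since $\zeta>0$, and $\vfi>0$ on $\Sigma$, we have $\kappa\ge0$. In view of \eqref{defm}, this proves \eqref{rateexp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmexp}(iii) and (i)]
If $u$ is not a threshold solution, then $u<\tilde u$ in $(0,\infty)\times\Omega$ for some global solution $\tilde u$. If $u_t>0$ for large $t$, then $u<v$ for large $t$, and we take $\tilde u=v$. In both cases Proposition~\ref{propouter} and assertion (ii) give $\kappa(u)>\kappa(\tilde u)\ge0$.

Conversely, assume $\kappa>0$. By \eqref{rateexp}, $\|b_u(t)\|_\infty$ grows at most exponentially. We apply the boundary $L^q$ estimates to $u_t$ at the length scale $(\sup_{[t-1,t]}\|b_u\|_\infty)^{-1}$. This gives a number $N>0$ such that
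\be\label{holderut}
\|\nabla u_t(t)\|_{C^{1/2}(\overline\Omega)}\le Ce^{Nt}.
\ee
Fix $A>4(N+\mu)$, and choose $\eta$ such that $e^{-At}G_u$ is a supersolution of $\partial_t+L_u$ in $\Omega_\eta$. Since $b_u\cdot\nu\ge-C$, the function $e^{-\mu t}(e^{M\delta}-1)$ is a subsolution there if $M$ is large. By \eqref{outer}, we have $u_t\ge ce^{-\mu t}$ on $\{\delta\ge\eta\}$ for large $t$. Comparison in the strip then gives, for large $t$,
$$u_t\ge c\,e^{-\mu t}\delta-Ce^{-At}\quad\hbox{in }\Omega .$$
In particular $u_t\ge\frac c2e^{-\mu t}\delta$ where $\delta\ge e^{-At/2}$. Consider a normal segment of length $e^{-At/2}$ starting at the boundary. By the mean value theorem, $\partial_\nu u_t\ge\frac c2e^{-\mu t}$ at one of its points. By \eqref{holderut}, $\partial_\nu u_t\ge\frac c4e^{-\mu t}$ on the whole segment. Hence $u_t\ge\frac c4e^{-\mu t}\delta$ in $\Omega$ for large $t$.

Integrating in time, we find a time $\tau$ such that $v-u(\tau)\ge c'\delta$. By continuous dependence, all solutions with initial data close to $u_0$ in $C^1$ lie below $v$ at time $\tau$. They are global by Proposition~\ref{propglobal}, so $u$ is not a threshold solution. This proves (iii).

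Finally, take any $u_0\le v$. Then $\kappa>0$, and \eqref{outer} shows that $\vfi=\lim_{t\to\infty}w(t)/w(t,x_*)$. Thus $\vfi$ does not depend on the sequence $r_j$, and the whole family $\vfi_r$ converges. With Lemmas~\ref{lemphi} and \ref{lemtrace}, this proves (i).
\end{proof}

\section{Linear growth. Proof of Theorem~\ref{thmlin}}\label{seclin}

In this section $\Sigma=\partial\Omega$. By Lemma~\ref{lemSigma},
\be\label{vfull}
|v_\nu-U'(\delta)|\le K\ \hbox{ in }\Omega_\eta,\qquad|e_v(z,s)|\le Ks\ \hbox{ on }\partial\Omega\times(0,\eta).
\ee
Hence $\delta\,b_v\cdot\nu\to1+\beta$ at the boundary, and \eqref{powers} gives $L\delta^{-\beta/2}\ge0$ in $\Omega_\eta$. Multiplying $G_v+\|G_v\|_\infty$ by a small constant, we obtain a bounded function $G\ge0$ such that
\be\label{Gglobal}
LG\ge c\,\delta^{-1-\beta}-1,\qquad\delta^\beta|\nabla G|+\delta^{1+\beta}|D^2G|\le C\qquad\hbox{in }\Omega .
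\ee

\subsection{The ergodic problem}
We use the classical vanishing discount method (cf.~\cite{LL}).

\begin{proof}[Proof of Theorem~\ref{thmlin}(i)]
We look for $F$ in the form $v_\nu+\chi$, with $\chi$ bounded. By \eqref{commut}, the equation becomes
\be\label{eqchi}
L\chi+\cD_\nu v=-\Gamma .
\ee
For $\eps\in(0,1)$, solve $(L+\eps)\chi=-\cD_\nu v$ in $\Omega^r$ with zero boundary values. By \eqref{Gglobal}, the solution is bounded in absolute value by $C(G+1/\eps)$. Letting $r\to0$, we get a solution $\chi_\eps$ in $\Omega$ with $\eps\|\chi_\eps\|_\infty\le C$.

The function $\tilde\chi_\eps=\chi_\eps-\chi_\eps(x_*)$ satisfies $|L\tilde\chi_\eps|\le C\delta^{-1-\beta}$. In $\Omega_\eta$ we compare $\pm\tilde\chi_\eps$ with $\max_{\delta\ge\eta}|\tilde\chi_\eps|+CG+\eps'\delta^{-\beta/2}$, and we let $\eps'\to0$. This gives
$$\|\tilde\chi_\eps\|_\infty\le\max_{\delta\ge\eta}|\tilde\chi_\eps|+C .$$
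Suppose that these norms are unbounded. Then a subsequence of $\tilde\chi_\eps/\|\tilde\chi_\eps\|_\infty$ converges locally to a solution of $Lf=0$ with $f(x_*)=0$, such that $|f|$ attains the maximum value $1$ inside $\Omega$. This contradicts the strong maximum principle.

We may therefore let $\eps\to0$ along a sequence. We obtain a bounded solution $\chi$ of \eqref{eqchi}, with $\Gamma=\lim\eps\chi_\eps(x_*)$. Rescaled Schauder estimates give
\be\label{chibounds}
|\chi|+\delta|\nabla\chi|+\delta^2|D^2\chi|\le C .
\ee
The function $F$ tends to $+\infty$ at the boundary, so it has an interior minimum. If $\Gamma\le0$, it would be constant by the strong maximum principle. Thus $\Gamma>0$.

If $(F_1,\Gamma_1)$ and $(F_2,\Gamma_2)$ are two solutions, then $F_1-F_2-\eps\delta^{-\beta/2}$ has an interior maximum. At that point $0\le\Gamma_2-\Gamma_1+C\eps$. Letting $\eps\to0$ and exchanging the indices, we get $\Gamma_1=\Gamma_2$.
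\end{proof}

\subsection{Barriers}
We shift $v$ by a distance $\lambda$ in the normal direction, and we correct the resulting error by means of $\chi$.

\begin{lem}\label{lembarrier}
Let $0<\theta<\min(1,\Gamma)$. There is $\lambda_\theta>0$ with the following property. Given $\tau>0$ and $\lambda_0\in(0,\lambda_\theta]$, define $\lambda_\pm(t)$ for $t\ge\tau$ by
\be\label{deflambda}
U'(\lambda_\pm(t))=U'(\lambda_0)+\beta(\Gamma\pm\theta)(t-\tau).
\ee
Then there are functions $Z^\pm$ on $[\tau,\infty)\times\overline\Omega$ such that $\cP Z^-\le0\le\cP Z^+$ and
\begin{align}
\Theta(\delta,\lambda_+)-C\lambda_+&\le v-Z^+\le\Theta(\delta,\lambda_+),\label{Zplus}\\
\Theta(\delta,\lambda_-)+\lambda_-&\le v-Z^-\le\Theta(\delta,\lambda_-)+C\lambda_- .\label{Zminus}
\end{align}
\end{lem}

\begin{proof}
In this proof $\lambda$ stands for $\lambda_\pm(t)$. Differentiating \eqref{deflambda}, we get
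\be\label{lambdaODE}
-U'(\lambda)\lambda'=(\Gamma\pm\theta)\lambda,\qquad|\lambda'|\le C\lambda^{1+\beta}.
\ee
Let $S_\lambda x=x+\lambda\nu(x)$. For small $\lambda$, this map sends $\overline\Omega$ into $\{\delta\ge\lambda\}$. With constants $A$ and $A'$ to be chosen, set
$$\xi^+=\chi+\theta G-A\lambda^\beta\chi^2,\qquad\xi^-=\chi-\theta G,\qquad Z^\pm=(v+\lambda\xi^\pm)\circ S_\lambda-U(\lambda)\pm A'\lambda .$$
We assume $A\lambda_\theta^\beta\le1$. By \eqref{vfull}, we have $v\circ S_\lambda-v=U(\delta+\lambda)-U(\delta)+O(\lambda)$ in $\Omega$. So \eqref{Zplus} and \eqref{Zminus} hold if $A'$ is large.

For a function $f$ of $x$ alone and a fixed $\lambda$, the chain rule gives
$$\cP(f\circ S_\lambda)=\Bigl[\cP f+\lambda\cD_\nu f+O\bigl(\lambda^2(1+|\nabla f|^p+|D^2f|)\bigr)\Bigr]\circ S_\lambda .$$
From now on all right-hand sides are evaluated at $S_\lambda x$, where $\delta\ge\lambda$. Take $f=v+\lambda\xi^\pm$. By \eqref{chibounds} and \eqref{Gglobal}, we have $|\nabla f|^p+|D^2f|\le C\delta^{-1-\beta}$ and
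$$|\cD_\nu f-\cD_\nu v|\le C\lambda\delta^{-2}\le C\lambda^\beta\delta^{-1-\beta}.$$
Moreover $\cP f=\lambda L\xi^\pm-\mathcal R^\pm$, where $\mathcal R^\pm$ is the Taylor remainder of $H$. It satisfies
$$0\le\mathcal R^\pm\le C\delta^{\beta-1}\lambda^2|\nabla\xi^\pm|^2\le C_2\lambda^{1+\beta}\bigl(|\nabla\chi|^2+\delta^{-1-\beta}\bigr),$$
with $C_2$ independent of $A$. Finally, \eqref{lambdaODE} gives
$$\partial_tZ^\pm=(\Gamma\pm\theta)\lambda+O(\lambda^{1+\beta}\delta^{-\beta}).$$

Choose $A=C_2$. Since $L(-\chi^2)=2|\nabla\chi|^2+O(\delta^{-1-\beta})$, the quadratic term of $\xi^+$ absorbs the term $|\nabla\chi|^2$ in $\mathcal R^+$. For $Z^-$, the remainder has the favorable sign. Using \eqref{eqchi} and \eqref{Gglobal}, we conclude that
$$\pm\cP Z^\pm\ge\lambda\theta(1+LG)-C\lambda^{1+\beta}\delta^{-1-\beta}\ge\lambda\,(c\theta-C\lambda^\beta)\,\delta^{-1-\beta}.$$
This is nonnegative if $\lambda_\theta$ is small.
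\end{proof}

To treat solutions that do not start below $v$, we need one more estimate. It shows that the part of a solution above $v$ is negligible with respect to $t^{2-p}$.

\begin{lem}\label{lemabove}
Every global solution satisfies $u-v\le C\min(\delta,t^{3/2-p})$ in $\Omega$ for large $t$.
\end{lem}

\begin{proof}
The bound $u-v\le C\delta$ follows from \eqref{emono} and \eqref{vfull}. Let $\cA=\partial_t-\Delta-B\cdot\nabla$ be the operator in \eqref{eqw}, and fix $\sigma$ with $\beta<\sigma<1/(p-3/2)$. By Lemmas~\ref{lemtan} and \ref{lemODE}(i), we have $\delta B\cdot\nu\le1+\beta+C\delta^\beta$ near the boundary. Hence \eqref{powers} gives
$$\cA(-\delta^{-\sigma})\ge c\,\delta^{-2-\sigma}-C\quad\hbox{in }\Omega .$$
Adding a constant to $F$, we may assume $F\ge0$. We have $\cA(-F)=\Gamma+(B-b_v)\cdot\nabla F$. The last term is $O(\delta^{-2-\beta})$, and it tends to $0$ locally uniformly as $t\to\infty$. Since $\sigma>\beta$, we may choose $A$ large and then $\tau$ large so that $\Psi=-\delta^{-\sigma}-AF$ satisfies
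$$\cA\Psi\ge1,\qquad-C_3\delta^{-\sigma}\le\Psi\le0\qquad\hbox{in }[\tau,\infty)\times\Omega .$$
For small $r>0$, the function $W=2+r^\sigma\Psi/C_3$ satisfies $1\le W\le2$ and $\cA W\ge cr^\sigma W$ in $\Omega^r$. Since $u-v\le Cr$ where $\delta\le r$, comparison in $\Omega^r$ gives
$$u(t)-v\le Cr+Ce^{-cr^\sigma(t-\tau)}\quad\hbox{in }\Omega,\qquad t\ge\tau .$$
It remains to choose $r=t^{3/2-p}$.
\end{proof}

\subsection{The growth rate}

\begin{proof}[Proof of Theorem~\ref{thmlin}(ii)]
We again use the notation \eqref{defm}. Let $\theta>0$ be small.

{\bf Step 1.} {\it Lower bound for all global solutions.}
Take $\lambda_0=\lambda_\theta$, and take $\tau$ so large that $\|w(\tau)\|_\infty\le\lambda_\theta$. Then $Z^-(\tau)\le u(\tau)$ by \eqref{Zminus}. By comparison, $w\le U(\lambda_-)+C\lambda_-$ for $t\ge\tau$. Estimate \eqref{profA} at $s=R\lambda(t)$ and \eqref{vfull} give
$$(1-\theta-o(1))\,U(\lambda(t))\le(1+o(1))\,U(\lambda_-(t)).$$
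Recall that $m(t)=U'(\lambda(t))$, while $U'(\lambda_-(t))\sim\beta(\Gamma-\theta)t$. Letting $t\to\infty$ and then $\theta\to0$, we obtain $\liminf m(t)/t\ge\beta\Gamma$.

{\bf Step 2.} {\it Upper bound when $u(\tau)<v$ in $\Omega$ for some $\tau>0$.}
Near the boundary we have $w(\tau)\ge U(\delta)-C\delta$, whereas
$$\Theta(\delta,\lambda_0)\le\min\bigl(U(\delta)-\delta\,U'(\delta+\lambda_0),\ U(\lambda_0)\bigr).$$
Hence $w(\tau)\ge\Theta(\delta,\lambda_0)$ in $\Omega$ if $\lambda_0$ is small. By \eqref{Zplus} and comparison, $u\le Z^+$ for $t\ge\tau$, so that
\be\label{wlower}
w\ge\Theta(\delta,\lambda_+)-C\lambda_+ .
\ee
Now use \eqref{profB} at $s=R'\lambda_+(t)$, together with \eqref{vfull} and \eqref{Theta}. This gives
$$(1+\theta)\,U(\lambda(t))\ge\bigl(1-(R')^{-\beta}-o(1)\bigr)U(\lambda_+(t)).$$
Letting $t\to\infty$, then $R'\to\infty$ and $\theta\to0$, we obtain $\limsup m(t)/t\le\beta\Gamma$. So \eqref{ratelin} holds for such solutions.

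For large $t$ they also satisfy
\be\label{wlower2}
w\ge c\min\bigl(U(\delta),t^{2-p}\bigr).
\ee
Indeed, if $c'$ is small and $\delta\le c't^{1-p}$, then $w\ge U(\delta)-Ct\delta\ge U(\delta)/2$. If $\delta\ge c't^{1-p}$, we use \eqref{wlower} and the fact that $\lambda_+(t)$ is comparable to $t^{1-p}$.

{\bf Step 3.} {\it Non-threshold solutions eventually lie below $v$.}
Let $\tilde u\ge u$ be a global solution with different initial data. Let $\underline u$ be a solution with initial data below $v$. By Hopf's lemma, $\tilde u(t_0)-u(t_0)\ge c\delta$. So for small $a>0$ we have $u\le(1-a)\tilde u+a\underline u$ at time $t_0$. The right-hand side is a supersolution, hence the inequality persists for $t\ge t_0$.

We apply \eqref{wlower2} to $\underline u$ and Lemma~\ref{lemabove} to $\tilde u$. For large $t$, this gives
$$v-u\ge ac\min\bigl(U(\delta),t^{2-p}\bigr)-C\min\bigl(\delta,t^{3/2-p}\bigr).$$
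Put $d=\min(\delta,t^{3/2-p})$. Both $U(d)/d$ and $t^{2-p}/d$ tend to infinity as $t\to\infty$, uniformly in $\Omega$. Therefore $u(t)<v$ in $\Omega$ for large $t$, and Step 2 applies to $u$.
\end{proof}

\end{document}
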